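\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Threefolds of Kodaira dimension one]{A short proof of the effective Iitaka fibration theorem for threefolds of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of H.-K. Chen's bound for the Iitaka fibration of a smooth complex projective threefold of Kodaira dimension one, and lower the bound from $5868$ to $4884$.
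\end{abstract}
\maketitle

\section{Introduction}
Hacon and M\textsuperscript{c}Kernan \cite{hm} conjectured that in each dimension a single pluricanonical system defines the Iitaka fibration of every smooth projective variety of non-negative Kodaira dimension. The general type case was settled in \cite{hm,ta,ts}. Bounds that also depend on invariants of the general fiber were found by Fujino and Mori \cite{fm} in Kodaira dimension one, and by Birkar and Zhang \cite{bz} in general. A proof of the whole conjecture has recently been announced \cite{oa}.

Explicit values are known in low dimension. For surfaces of Kodaira dimension one, every $m\geq14$ works \cite{ku}. For threefolds of general type one can take $m\geq61$ \cite{cc}. For threefolds of Kodaira dimension two one can take $m\geq48$ divisible by $12$ \cite{ri}, and any $m\geq32$ in the irregular case \cite{lw}. Threefolds of Kodaira dimension one were treated by H.-K. Chen \cite{ch}, who showed that $m\geq5868$ divisible by $12$ is enough. We know of no other proof of this result. The purpose of this note is to give a much shorter one, which also yields smaller constants.

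\begin{thm}\label{mt}
Let $X$ be a smooth complex projective threefold of Kodaira dimension one, and let $F$ be the minimal model of a general fiber of its Iitaka fibration. The $m$-th pluricanonical map of $X$ is birational to the Iitaka fibration in each of the following cases.
\begin{enumerate}[(1)]
\item $F$ is a K3 surface and $m\geq86$.
\item $F$ is an Enriques surface, $m$ is even and $m\geq42$.
\item $F$ is an abelian surface and $m\geq2522$.
\item $F$ is a bielliptic surface, $mK_F\sim0$ and $m\geq4874$.
\end{enumerate}
In particular, the conclusion holds for every $X$ when $m\geq4884$ and $12$ divides $m$.
\end{thm}

Cases (1) and (2) are as in \cite[Theorem 1.1]{ch}. In (3) and (4) the bound given there is $5858$, with $m$ divisible by $12$ in (4).

Here is the idea of the proof. On a minimal model, $K_X$ is the pull-back of a $\Q$-divisor $A$ on a curve, and the task is to bound $\deg A$ from below. One application of Koll\'ar's vanishing theorem shows that if $\deg A$ is small, then essentially only two fibers contribute to it. So we can work with one fiber at a time. For K3 and Enriques fibrations, we apply Reid's Riemann--Roch formula to a fraction of a fiber and to its negative. This gives a short list of possible coefficients of $A$, and replaces the computer search of \cite{ch}. For abelian and bielliptic fibrations, we show that at each fiber either the relevant denominator is at most $6$ or the log canonical threshold is at least $\frac1{12}$. Three elementary inequalities then finish the proof. This replaces the analysis in \cite{ch} of the Albanese map and of the canonical cover of $X$. No separate argument is needed for a base of positive genus.

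Several ideas come from earlier work. The reduction to $\deg A$ through Koll\'ar's theorem, the division into two cases, and the use of Reid's formula in the first case are from \cite{ch}. Localizing Reid's formula by taking differences is a method of Kawakita, and Lemma \ref{list} is \cite[Lemma 4.1]{ka}. Controlling denominators by eigenvalues of the monodromy is the method of Fujino and Mori \cite{fm}. Non-semistable degenerations of abelian and bielliptic surfaces were studied by other means by Ohno \cite{oh}. The proof below uses no result of \cite{ch}.

Section \ref{sp} states the theorems we quote and carries out the reduction to two fibers. The degree of $A$ is estimated in Sections \ref{sk3} and \ref{sab}, and Theorem \ref{mt} is deduced in Section \ref{sfin}.

\section{Preliminary}\label{sp}
\subsection{The divisor on the base}
By the minimal model program and abundance for threefolds \cite{km,kaw}, we may replace $X$ by a projective terminal model with $K_X$ semi-ample. This does not change the pluricanonical maps. Let $f\colon X\to C$ be the Iitaka fibration, a morphism with connected fibers onto a smooth curve of genus $g$. The singularities of $X$ are isolated, so a general fiber $F$ is a smooth surface with $K_F$ torsion. Let $b$ be the order of $K_F$. By \cite[Chapter VIII]{be}, $F$ is a K3 or an abelian surface ($b=1$), an Enriques surface ($b=2$), or a bielliptic surface ($b\in\{2,3,4,6\}$).

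Fix a rational $b$-canonical form $\omega$ on $X$ with no zeros or poles on the generic fiber. Some multiple of $\dv\omega$ is the sum of a pull-back from $C$ and the divisor of a rational function. This function has no zeros or poles on the generic fiber, so it comes from $C$. Hence
\[\dv\omega=bf^*A\]
for a $\Q$-divisor $A=\sum a_PP$ on $C$. We write $\{\cdot\}$ for the fractional part and put
\[\delta=\deg A>0,\qquad \gamma_P=\{ba_P\},\qquad q_P=\text{the denominator of }\gamma_P.\]
Thus $b\delta\equiv\sum\gamma_P\pmod\Z$. Since $f^*P$ and $ba_Pf^*P$ are integral Weil divisors, so is $\frac1{q_P}f^*P$.

Let $\Theta$ be any $\Q$-divisor on $C$ with $f^*\Theta$ integral. Local sections of $f_*\Oo_X(f^*\Theta)$ are regular on the generic fiber, so they are functions on $C$. It follows that
\begin{equation}\label{push}
f_*\Oo_X(f^*\Theta)=\Oo_C(\rd\Theta).
\end{equation}

\subsection{Koll\'ar's vanishing theorem}
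We need the following special case of \cite[Theorem 10.19]{ko}.

\begin{thm}[Koll\'ar]\label{kv}
Let $D$ be a $\Q$-Cartier Weil divisor on $X$ with $D\equiv K_X+f^*M$ for a $\Q$-divisor $M$ on $C$. Then the sheaves $R^if_*\Oo_X(D)$ are torsion free. If $\deg M>0$, then $H^1(C,f_*\Oo_X(D))=0$.
\end{thm}

\begin{lem}\label{van}
\begin{enumerate}[(1)]
\item If $b$ divides $m$ and $(m-1)\delta>2$, then $|mK_X|$ defines the Iitaka fibration.
\item We have $\delta\geq2g-2+\sum_P\left(1-\frac1{q_P}\right)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $f^*\Theta$ is integral, and let $D=f^*(K_C+\{\Theta\})$. Then $D$ is integral, and $f_*\Oo_X(D)=\Oo_C(K_C)$ by \eqref{push}. This sheaf has non-zero $H^1$. Theorem \ref{kv}, applied with $M=K_C+\{\Theta\}-A$, gives
\[2g-2+\deg\{\Theta\}\leq\delta.\]
The choice $\Theta=\sum(1-\frac1{q_P})P$ proves (2). The choice $\Theta=mA$ gives
\[\deg\rd{mA}\geq(m-1)\delta+2g-2>2g.\]
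So $\rd{mA}$ is very ample, and (1) follows from \eqref{push}.
\end{proof}

\begin{lem}\label{two}
Assume that $\delta<\frac1{42}$ and $b\delta<\frac1{30}$. Then there are distinct points $P_1,P_2\in C$ such that $b\delta\equiv\gamma_{P_1}+\gamma_{P_2}\pmod\Z$.
\end{lem}
\begin{proof}
This is clear unless at least three of the $q_P$ exceed $1$, so assume that they do. By Hurwitz's classical estimate, the right side of Lemma \ref{van}(2) is at least $\frac1{42}$ when it is positive. So it is not positive. Then $g=0$, and the $q_P>1$ form one of the tuples
\[(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5),\quad(2,3,6),\quad(2,4,4),\quad(3,3,3),\quad(2,2,2,2).\]
In the first case two of the $\gamma_P$ add up to $1$. We take for $P_1$ the third point, and for $P_2$ any point with $\gamma_{P_2}=0$. In the other cases $b\delta$ has denominator at most $30$, contrary to the assumption.
\end{proof}

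\subsection{Reid's Riemann--Roch formula}
Each non-Gorenstein point of $X$ has a basket of quotient singularities $Q$ of type $\frac1r(1,-1,w)$. Here $\gcd(r,w)=1$, and $r$ divides the Cartier index of $K_X$ at the point. Writing $\overline n$ for the residue of $n$ modulo $r$, put
\[B_Q(i)=\frac{\overline{iw}\,(r-\overline{iw})}{2r},\qquad c_Q(i)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}B_Q(j)\qquad(i\geq0).\]
The function $B_Q$ is even and $r$-periodic, and its sum over a period is $\frac{r^2-1}{12}$. Hence $c_Q$ extends to an $r$-periodic function on $\Z$, and
\begin{equation}\label{sym}
c_Q(i)+c_Q(-i)=-B_Q(i).
\end{equation}

\begin{thm}[{\cite[Theorem 10.2]{re}}]\label{rr}
Let $D$ be a Weil divisor on $X$ which near each point is linearly equivalent to a multiple of $K_X$. Then
\[\chi(\Oo_X(D))=\chi(\Oo_X)+\frac1{12}D(D-K_X)(2D-K_X)+\frac1{12}D\cdot c_2(X)+\sum_Qc_Q(i_Q).\]
The sum runs over all baskets, and $D\sim i_QK_X$ near the point to which $Q$ belongs.
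\end{thm}

\subsection{Monodromy}
Let $W$ be a smooth projective threefold and $h\colon W\to C$ a morphism with connected fibers. Suppose that $h^*P=\sum N_jE_j$ has simple normal crossing support. Let $W_z$ be a nearby fiber and $T$ the monodromy around $P$. The eigenvalues of $T$ are roots of unity by the monodromy theorem. We use three further facts. For the first, see also \cite[Section 3]{fm} and \cite[Section 3]{hn}.

\begin{thm}[{\cite[Theorem A]{efm}}]\label{eig}
Let $\eta$ be a rational $3$-form on $W$ whose divisor near $h^{-1}(P)$ is $\sum k_jE_j$. Then $\exp\left(2\pi i\min_j\frac{k_j+1}{N_j}\right)$ is an eigenvalue of $T$ on $H^2(W_z,\Cc)$.
\end{thm}

\begin{thm}[A'Campo \cite{ac}]\label{acampo}
With $E_j^\circ=E_j\setminus\bigcup_{k\neq j}E_k$, we have
\[\sum_i(-1)^i\tr\left(T\mid H^i(W_z,\Q)\right)=\sum_{N_j=1}\chi_{\mathrm{top}}(E_j^\circ).\]
\end{thm}

\begin{thm}[N\'eron--Ogg--Shafarevich, {\cite[Theorem 1]{st}}]\label{nos}
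An abelian variety over the function field of a smooth complex curve extends to an abelian scheme near any point around which the monodromy on $H^1$ is trivial.
\end{thm}

\section{K3 and Enriques fibrations}\label{sk3}
In this section $F$ is a K3 or an Enriques surface. We fix $P\in C$, write $\gamma=\gamma_P$ and $q=q_P$, and let $\B$ be the union of the baskets of the points of $f^{-1}(P)$.

\begin{lem}\label{loc}
Let $j\in\Z$ and $x\in j\gamma+\Z$. Then
\[x\chi(\Oo_F)+\sum_{Q\in\B}c_Q(jb)=
\begin{cases}\rd x-\rd{\gamma-x}&\text{if $F$ is a K3 surface,}\\ \rd x&\text{if $F$ is an Enriques surface.}\end{cases}\]
\end{lem}
\begin{proof}
We compute $\chi(\Oo_X(D))-\chi(\Oo_X)$ for the Weil divisor $D=xf^*P$ in two ways.

The divisor $D$ is linearly equivalent to $jbK_X$ near $f^{-1}(P)$, and is zero elsewhere. The cubic term in Theorem \ref{rr} vanishes, because $D$ and $K_X$ come from a curve. Also $F\cdot c_2(X)=c_2(F)=12\chi(\Oo_F)$. So Theorem \ref{rr} gives the left side.

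Since $h^1(\Oo_F)=h^1(K_F)=0$, the sheaves $R^1f_*\Oo_X(D)$ and $R^1f_*\Oo_X(K_X-D)$ have rank zero. They therefore vanish by Theorem \ref{kv}. Serre duality \cite[Corollary 5.27]{km} and the Leray spectral sequence now give
\begin{align*}
\chi(\Oo_X(D))&=h^0(D)-h^1(D)+h^1(K_X-D)-h^0(K_X-D)\\
&=\chi(f_*\Oo_X(D))-\chi(f_*\Oo_X(K_X-D)).
\end{align*}
Here $f_*\Oo_X(D)=\Oo_C(\rd xP)$. The sheaf $f_*\Oo_X(K_X-D)$ is $\Oo_C(\rd{A-xP})$ in the K3 case, and zero in the Enriques case. Subtracting the same formula for $D=0$ gives the right side.
\end{proof}

Suppose that $0<x<1$. Add the identities for $(j,x)$ and $(-j,-x)$, and use \eqref{sym}. The result is
\begin{equation}\label{one}
\sum_{Q\in\B}B_Q(jb)=
\begin{cases}1+\rd{\gamma-x}+\rd{\gamma+x}&\text{if $F$ is a K3 surface,}\\ 1&\text{if $F$ is an Enriques surface.}\end{cases}
\end{equation}
Each term on the left equals $\frac{v(r-v)}{2r}$, where $v\equiv\pm jbw\pmod r$ and $0\leq v\leq\frac r2$.

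\begin{lem}[{\cite[Lemma 4.1]{ka}}]\label{list}
Consider a finite collection of pairs of integers $(r,v)$ with $1\leq v\leq\frac r2$ and $\sum\frac{v(r-v)}{2r}=1$. Either $\sum v=4$ and $r=2v$ for all pairs, or the collection is one of
\begin{gather*}
\{(3,1),(3,1),(3,1)\},\quad\{(2,1),(4,1),(4,1)\},\quad\{(2,1),(3,1),(6,1)\},\\
\{(2,1),(8,2)\},\quad\{(3,1),(6,2)\},\quad\{(5,1),(5,2)\},\quad\{(9,3)\}.
\end{gather*}
\end{lem}
\begin{proof}
Each summand lies in $[\frac v4,\frac v2)$, and it equals $\frac v4$ only when $r=2v$. So either we are in the first case, or $\sum v=3$ and the equation becomes $\sum\frac{v^2}r=1$. This reads $\frac1{r_1}+\frac1{r_2}+\frac1{r_3}=1$, or $\frac1{r_1}+\frac4{r_2}=1$, or $\frac9r=1$. The solutions are those listed.
\end{proof}

\begin{pro}\label{k3}
If $F$ is a K3 surface, then for every $P$ either $\gamma_P=1-\frac1{q_P}$ or $\gamma_P\in\{\frac14,\frac13,\frac38,\frac25,\frac5{12}\}$. Moreover $\delta\geq\frac1{42}$.
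\end{pro}
\begin{proof}
Suppose that $\gamma\neq1-\frac1q$, so that $\frac1q\leq\gamma\leq1-\frac2q$. Take $x=\frac1q$ and choose $j$ with $j\gamma\equiv x\pmod\Z$. The right side of \eqref{one} is then $1$. As $qK_X$ is Cartier along $f^{-1}(P)$, every index $r$ in $\B$ divides $q$. Since $j$ is prime to $q$, we get $\gcd(r,v)=1$ for all $Q\in\B$. By Lemma \ref{list}, the indices are
\[(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(5,5)\quad\text{or}\quad(2,3,6).\]
Lemma \ref{loc} with $(j,x)=(1,\gamma)$ says that $24\gamma=\sum_{Q\in\B}(r-\frac1r)$. This gives the five values, in the order stated.

Now suppose that $\delta<\frac1{42}$, and take $P_1,P_2$ as in Lemma \ref{two}. Every non-zero $\gamma_P$ is at least $\frac14$, so $\gamma_{P_1}+\gamma_{P_2}=1+\delta$. We may assume that $\gamma_{P_1}>\frac12$. Then $\gamma_{P_1}=1-\frac1n$ with $n\geq3$, and $\delta=\gamma_{P_2}-\frac1n$. If $\gamma_{P_2}\geq\frac12$, then $\delta\geq\frac16$. Otherwise $\gamma_{P_2}$ is one of the five values. Their distances to the nearest smaller unit fraction are $\frac1{20},\frac1{12},\frac1{24},\frac1{15},\frac1{12}$. In every case we have a contradiction.
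\end{proof}

\begin{pro}\label{enr}
If $F$ is an Enriques surface, then $\gamma_P\in\{0,\frac12,\frac13,\frac23,\frac35\}$ for every $P$. Moreover $\delta\geq\frac1{20}$.
\end{pro}
\begin{proof}
Suppose that $\gamma\neq0$, and take $(j,x)=(1,\gamma)$. Lemma \ref{loc} and \eqref{one} become
\[\gamma=\sum_{Q\in\B}\left(\frac{r^2-1}{6r}-\frac{\overline w(r-\overline w)}{2r}\right),\qquad\sum_{Q\in\B}B_Q(2)=1.\]
Points with $r=2$ contribute to neither sum, and we discard them. For the other points $v\equiv\pm2w\pmod r$, so $v\neq0$ and $\gcd(r,v)=\gcd(r,2)$. Only four collections in Lemma \ref{list} have this property:
\[\{(4,2),(4,2)\},\quad\{(3,1),(3,1),(3,1)\},\quad\{(3,1),(6,2)\},\quad\{(5,1),(5,2)\}.\]
In each of them $(r,v)$ determines $w$ up to sign. The first formula gives, respectively,
\[\gamma=\tfrac14+\tfrac14=\tfrac12,\qquad \gamma=\tfrac19+\tfrac19+\tfrac19=\tfrac13,\qquad\gamma=\tfrac19+\tfrac59=\tfrac23,\qquad\gamma=\tfrac15+\tfrac25=\tfrac35.\]

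Since $2\delta\equiv\sum\gamma_P\pmod\Z$, the number $60\delta$ is an integer congruent to $\sum30\gamma_P$ modulo $30$. Suppose that $\delta<\frac1{20}$, so that $60\delta\in\{1,2\}$. Reducing modulo $3$, we see that $q_P=3$ for some $P$. Reducing modulo $5$, we see that $q_P=5$ for at least two points, because each such point contributes $18\equiv3$. Lemma \ref{van}(2) then gives $\delta\geq-2+\frac23+\frac45+\frac45=\frac4{15}$, a contradiction.
\end{proof}

\section{Abelian and bielliptic fibrations}\label{sab}
In this section $F$ is an abelian or a bielliptic surface. For $P\in C$, let $t_P$ be the log canonical threshold of $f^*P$ on $X$. It is a rational number, and
\begin{equation}\label{tq}
0<t_P\leq\frac1{q_P},
\end{equation}
because $\frac1{q_P}f^*P$ is a non-zero effective Weil divisor. Put $\beta_P=a_P+t_P$, and let $\ell_P$ be the least positive multiple of $b$ such that $\ell_P\beta_P\in\Z$.

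\subsection{One fiber}
Let $z\in\Cc(C)$ be a local parameter at $P$, and let $\Delta$ be a small disc around $P$. Computing on a log resolution, one obtains the usual analytic description of the threshold:
\begin{equation}\label{int}
\beta_P=\sup\left\{x:\int_{f^{-1}(\Delta\setminus P)}|z|^{-2x}\,|\omega|^{2/b}<\infty\right\}.
\end{equation}
The right side is unchanged by pulling back to a finite \'etale cover of $f^{-1}(\Delta\setminus P)$.

\begin{lem}\label{dich}
Either $\ell_P\in\{1,2,3,4,6\}$, or $\ell_P\in\{5,12\}$ and $t_P\geq\frac1{12}$.
\end{lem}
\begin{proof}
The subgroup of $\Q/\Z$ generated by $\beta_P$ and $\frac1b$ is cyclic of order $\ell_P$. A generator of a quotient of a finite cyclic group lifts to a generator, so $\beta_P+\frac kb$ has order $\ell_P$ for some $k\in\Z$. Replacing $\omega$ by $z^k\omega$ adds $\frac kb$ to $\beta_P$, and changes neither $t_P$ nor $\ell_P$. We may thus assume that $\zeta=\exp(2\pi i\beta_P)$ has order $\ell_P$. Assume also that $\ell_P\notin\{1,2,3,4,6\}$, that is, $[\Q(\zeta):\Q]>2$.

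\emph{Step 1: the monodromy has finite order.} Take the cyclic cover of $X$ obtained by extracting a $b$-th root $\eta$ of $\omega$. Over a dense open subset of $C$ it is \'etale, and it restricts to the canonical cover of $F$, which is an abelian surface. Let $h\colon W\to C$ be a resolution of this cover such that $h^*P=\sum N_jE_j$ has simple normal crossing support. Then $\eta$ is a rational $3$-form on $W$, with divisor $\sum k_jE_j$ near $h^{-1}(P)$. Evaluating \eqref{int} on $W$ gives $\beta_P=\min_j\frac{k_j+1}{N_j}$. By Theorem \ref{eig}, $\zeta$ is an eigenvalue of the monodromy $T$ on $H^2(W_z)=\bigwedge^2H^1(W_z)$. So it is a product of two eigenvalues of $T$ on $H^1(W_z)$.

The characteristic polynomial of $T$ on $H^1(W_z,\Q)$ has degree $4$ and is a product of cyclotomic polynomials. Its splitting field contains $\zeta$, hence has degree greater than $2$. The polynomial is therefore one of
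\[\Phi_5,\quad\Phi_{10},\quad\Phi_8,\quad\Phi_{12},\quad\Phi_3\Phi_4,\quad\Phi_4\Phi_6.\]
A product of two primitive $2n$-th roots of unity is an $n$-th root of unity. So $\ell_P$ divides $5$ or $12$, and hence $\ell_P\in\{5,12\}$. All six polynomials have simple roots, none of them equal to $1$. Thus $T$ has finite order $N\leq12$, and $\det(1-T\mid H^1(W_z))\neq0$.

\emph{Step 2: good reduction.} Since $H^*(W_z)=\bigwedge^*H^1(W_z)$, this determinant is the left side of Theorem \ref{acampo}. Hence $N_j=1$ for some $j$. Take a curve in $W$ meeting $E_j$ transversally at a general point. It is \'etale over $C$ at that point. Adjoining an $N$-th root of $z$ to its function field, we obtain a smooth curve $C'\to C$ such that $W\times_CC'\to C'$ has a section, and a point $P'\in C'$ of ramification index $N$ over $P$.

The generic fiber of $W\times_CC'$ is now an abelian surface, with monodromy $T^N=1$ around $P'$. By Theorem \ref{nos}, after shrinking $C'$ around $P'$ there is an abelian scheme $Z\to C'$ which agrees with $W\times_CC'$ over $C'\setminus P'$.

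\emph{Step 3: the threshold.} Let $Z_0$ be the fiber of $Z$ over $P'$, and let $e$ be the order along $Z_0$ of the pull-back of $\eta$. The divisor $Z_0$ is smooth and irreducible, and $z$ vanishes on it to order $N$. Evaluating \eqref{int} on $Z$ gives
\[\beta_P=\frac{e+1}N.\]
For sufficiently divisible $n>0$, the pluricanonical form $z^{-nba_P}\omega^n$ is regular near $f^{-1}(P)$. As $X$ is terminal, it remains regular on a resolution. Hence its pull-back by the dominant rational map $Z\dashrightarrow X$ has no pole along $Z_0$. This means that $e\geq Na_P$. We conclude that $t_P=\beta_P-a_P\geq\frac1N\geq\frac1{12}$.
\end{proof}

\subsection{Two fibers}
\begin{pro}\label{ab}
We have $\delta\geq\frac1{1260}$ if $F$ is abelian, and $\delta\geq\frac1{2436}$ if $F$ is bielliptic.
\end{pro}
\begin{proof}
We may assume that $\delta<\frac1{180}$. Since $b\leq6$, Lemma \ref{two} provides points $P_1,P_2$ with
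\[\delta\equiv a_1+a_2\pmod{\tfrac1b\Z},\]
where the subscript $i$ stands for $P_i$. Order them so that $t_1\leq t_2$, and put $\mu=\delta+t_1+t_2$. Modulo $\frac1b\Z$ we have $\delta+t_1\equiv\beta_1+a_2$ and $\mu\equiv\beta_1+\beta_2$. Recall that $b$ divides $\ell_i$ and that $a_i\in\frac1{bq_i}\Z$. Therefore
\[b\delta\in\frac1{q_1q_2}\Z,\qquad\delta+t_1\in\frac1{\ell_1q_2}\Z,\qquad\mu\in\frac1{\operatorname{lcm}(\ell_1,\ell_2)}\Z.\]
These three numbers are positive, so by \eqref{tq}
\begin{equation}\label{three}
b\delta\geq t_1t_2,\qquad\delta+t_1\geq\frac{t_2}{\ell_1},\qquad\mu\geq\frac1{\operatorname{lcm}(\ell_1,\ell_2)}.
\end{equation}
If $t_1\geq\frac1{12}$, the first inequality gives $\delta\geq\frac1{864}$ and we are done. By Lemma \ref{dich} we may therefore assume that $\ell_1\in\{1,2,3,4,6\}$.

We claim that $\mu\geq\frac1{12}$, and that $\mu\geq\frac16$ if $b\geq3$. If $\ell_2\in\{1,2,3,4,6\}$, this follows from the third inequality: when $b\geq3$, the $\ell_i$ both lie in $\{3,6\}$ or both equal $4$. If $\ell_2\in\{5,12\}$, then $\mu>t_2\geq\frac1{12}$ by Lemma \ref{dich}. If in addition $b\geq3$, then $\ell_2=12$, so $12\mu$ is an integer greater than $1$. This proves the claim.

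The second inequality gives $\mu-t_2\geq\frac16t_2$, that is, $t_2\leq\frac67\mu$. Also $t_2\geq\frac12(\mu-\delta)>\frac17\mu$, since $\delta<\frac1{180}$. Using the first inequality, we get
\[\left(b+\tfrac67\mu\right)\delta\geq b\delta+t_2\delta\geq t_2(t_1+\delta)=t_2(\mu-t_2)\geq\tfrac6{49}\mu^2.\]
Hence
\[\delta\geq\frac{6\mu^2}{49b+42\mu}.\]
The right side increases with $\mu$ and decreases with $b$. At $(b,\mu)=(1,\frac1{12})$, $(2,\frac1{12})$ and $(6,\frac16)$ it equals $\frac1{1260}$, $\frac1{2436}$ and $\frac1{1806}$ respectively.
\end{proof}

\section{The bound for the Iitaka fibration}\label{sfin}
\begin{proof}[Proof of Theorem \ref{mt}]
By Propositions \ref{k3}, \ref{enr} and \ref{ab}, in the four cases of the theorem $2/\delta$ is at most $84$, $40$, $2520$ and $4872$ respectively. So in each case $b$ divides $m$ and $(m-1)\delta>2$, and Lemma \ref{van}(1) applies. The last assertion follows because $b$ always divides $12$.
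\end{proof}

The bound in case (1) is optimal, as an example of Chen shows. We make no such claim for the other cases.

\begin{eg}[{\cite[Section 5]{ch}}]
Let $\Gamma$ be the Klein quartic $x^3y+y^3z+z^3x=0$, and let $G$ be its automorphism group, which is simple of order $168$. The group $G$ acts on the K3 surface $F$ given by $x^3y+y^3z+z^3x+u^4=0$, and preserves its $2$-form. The quotient $X=(F\times\Gamma)/G$ is a minimal terminal threefold fibered over $\Gamma/G=\Pp^1$, and one can take
\[A=K_{\Pp^1}+\tfrac12P_1+\tfrac23P_2+\tfrac67P_3.\]
Thus $\delta=\frac1{42}$. Since $\deg\rd{85A}=-170+42+56+72=0$, we have $h^0(X,85K_X)=1$.
\end{eg}

\end{document}
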